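\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FIR}{F_{\mathrm{IR}}}

\begin{document}
\title[Monotonicity of the holographic sphere free energy]{Monotonicity of the sphere free energy along holographic flows and the conformal mass threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of the regular $SO(4)$-invariant solutions to the four-dimensional Einstein-scalar equations is studied as a function of the radius of the boundary sphere, the potential $V$ connecting two anti-de Sitter vacua. Ghosh, Kiritsis, Nitti, and Witkowski built four functions from this free energy and conjectured that they decrease from the ultraviolet to the infrared. The conjecture is proved when the local squared mass $-6V''/V$ is nowhere below the conformal value $-2$. This value is optimal: for any smaller lower bound there are polynomial potentials for which all four functions fail, although there is exactly one solution for each radius and thus no phase transition. The proof takes the scalar field as the independent variable and relies on a monotonicity and a convexity property with respect to the shooting parameter.
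\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_*>0$, $\Delta\in(0,3/2)$, and $U\in C^\infty([0,\phi_*])$ be such that
\begin{equation}
\begin{split}
& U(0)=1\ ,\qquad U'(0)=U'(\phi_*)=0\ ,\qquad U'>0 \ \text{ in } (0,\phi_*)\ ,\\
& U''(0)=2\Delta(3-\Delta)\ ,\qquad U''(\phi_*)<0\ .
\end{split}\label{i1}
\end{equation}
Put $\varphi=\sqrt{12}\,\phi$ and $V=-6U$. For a metric $du^2+a(u)^2g_{\mathbb{S}^3}$ on $\mathbb{R}^4$ and a radial field, the Einstein-scalar equations with Lagrangian $\mathrm{Scal}-|\nabla\varphi|^2/2-V$ reduce to
\begin{align}
& \ddot\phi+3\,\frac{\dot a}{a}\,\dot\phi+\frac12\,U'(\phi)=0\ ,\qquad \dot a^2=1+a^2\big(\dot\phi^2+U(\phi)\big)\ ,\qquad u>0\ ,\label{i2}\\
& a(0)=0\ ,\quad \dot a(0)=1\ ,\quad \phi(0)=\phi_0\in(0,\phi_*)\ ,\quad \dot\phi(0)=0\ .\label{i3}
\end{align}
In holography, such a solution describes a three-dimensional conformal field theory, deformed by an operator of dimension $3-\Delta$ and placed on a sphere. The radius $r$ of the sphere, in units of the coupling, is defined by requiring $r^\Delta$ to be a fixed multiple of $\lim_{u\to\infty}a^\Delta\phi$. The free energy, normalized to be $1$ for the undeformed theory, is the finite part of $-a^2\dot a-\int_0^ua$ as $u\to\infty$. It is determined up to a combination of $r^3$ and $r$, and we denote by $F(r)$ the determination which stays bounded as $r\to\infty$. The precise definitions are in Section~\ref{s3}.

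Setting $D=r\,d/dr$, Ghosh, Kiritsis, Nitti, and Witkowski \cite{GKNW19} introduced
\begin{equation}
\begin{split}
&\cF_1=(1-D)(1-D/3)F\ ,\qquad \cF_2=(1-D)F\ ,\\
&\cF_3=(1-D/3)F\ ,\qquad \cF_4=F\ ,
\end{split}\label{i4}
\end{equation}
and conjectured, on the basis of numerical computations, that these functions have the following property:
\begin{itemize}
\item[(M)] the function is non-increasing on $(0,\infty)$ and converges to $1$ as $r\to0$ and to $\FIR:=1/U(\phi_*)$ as $r\to\infty$.
\end{itemize}
We show that the answer is governed by
$$
\kappa(U):=\max_{[0,\phi_*]}\frac{U''}{U}\ .
$$
The quantity $-U''/2U$ is the squared mass of the field in units of the local anti-de Sitter radius. Thus $\kappa=4$ corresponds to the conformal mass $-2$, and $\kappa=9/2$ to the Breitenlohner-Freedman bound $-9/4$.

\begin{theorem}\label{thm1}
Assume \eqref{i1} and $\kappa(U)<9/2$. For each $\phi_0\in(0,\phi_*)$ the problem \eqref{i2}-\eqref{i3} has a unique solution, which is global. The map $\phi_0\mapsto r$ is an increasing smooth diffeomorphism from $(0,\phi_*)$ onto $(0,\infty)$, and $F\in C^\infty((0,\infty))$. In addition:
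\begin{itemize}
\item[(a)] if $\kappa(U)\le4$ then $\cF_1$, $\cF_2$, $\cF_3$, and $\cF_4$ satisfy {\rm (M)}.
\item[(b)] given $\kappa\in(4,9/2)$ and $\Delta\in(0,3/2)$ with $2\Delta(3-\Delta)\le\kappa$, there are $\phi_*>0$ and an even polynomial $U$ satisfying \eqref{i1} and $\kappa(U)\le\kappa$ for which
$$
\lim_{r\to\infty}r\,\big(F(r)-\FIR\big)\in(-\infty,0)\ .
$$
For this potential, $Q(D)F$ does not satisfy {\rm (M)} for any real polynomial $Q$ with $Q(0)=1$. In particular, none of the functions \eqref{i4} does.
\end{itemize}
\end{theorem}

We first place Theorem~\ref{thm1} among earlier results. That the sphere free energy is larger at the ultraviolet fixed point than at the infrared one is the $F$-theorem, proposed in \cite{JKPS11,KPS11} and established by Casini and Huerta \cite{CH12} from the concavity of the entanglement entropy of a disk. Whether the free energy itself provides a monotone interpolation is a separate question. Simple subtractions fail in holographic models \cite{TW16}, which led to the proposal \eqref{i4}; a proof of monotonicity was left open in \cite{GKNW19}. Jokela, Kastikainen, Kiritsis, and Nitti \cite{JKKN22} then found that the analogues of \eqref{i4} are not monotone in a probe brane model with a first-order phase transition. They suggested that the transition is responsible, and asked for tests in supergravity flows without one. More recently, Santoni and Scardino \cite{SS26} proved that $\cF_1$ is not monotone for a free massive scalar, and Scardino \cite{Sc26} settled the question for several free, double-trace, and vector models. As far as we know, neither a proof nor a counterexample was available for \eqref{i2}.

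By Theorem~\ref{thm1}~(b), monotonicity can fail without a phase transition, and it does so for every operator dimension in $(3/2,3)$. On the other hand, Theorem~\ref{thm1}~(a) requires no smallness of the field or of its effect on the metric. It covers $U=1+\Delta(3-\Delta)\phi^2-g\phi^4$ for all $\Delta\le1$ and $g>0$. It also covers the flow from the $SO(8)$ vacuum to the $SO(7)^+$ vacuum of gauged $\mathcal{N}=8$ supergravity \cite{Wa83}, for which, with $z=e^{\sqrt{12/7}\,\phi}\in[1,5^{1/4}]$,
$$
U=\frac{35z^{-1}+14z^3-z^7}{48}\ ,\qquad 4U-U''=\frac{5\,(z^4-1)^2}{3z}\ge0\ .
$$
Finally, $-\cF_3$ is the renormalized entanglement entropy of a hemisphere in de Sitter space \cite{GKNW19}, and $\cF_1'=-r\cF_3''$. Theorem~\ref{thm1}~(a) thus states that this entropy is concave in the de Sitter radius. The inequalities of \cite{AT24} concern instead the size of a cap at fixed radius.

The proof goes as follows. We show in Section~\ref{s2} that $\phi$ is decreasing, so that it can serve as the independent variable, as is customary for holographic flows \cite{dBVV00,GKNW18}. Then $\dot\phi^2$ solves a first-order equation with a monotone square root nonlinearity, to which the comparison argument of \cite[Lemma~3.1]{IaLa18} applies. This yields estimates which are uniform in $\phi_0$, and a Riccati inequality gives the monotonicity of $r$. The main step is in Section~\ref{s3.4}. For a fixed value of the field, the momenta $(\dot a/a,-\dot\phi)$ trace a plane curve as $\phi_0$ varies. We attach to each tangent line of this curve a number which obeys a linear equation with source $4U-U''$ and which drives the curvature. The curve is therefore convex when $\kappa(U)\le4$, and this convexity becomes $\cF_1'\le0$ at infinity. For part~(b) we compute the coefficient of $1/r$ in $F$ and make it negative. The passage from this sign to all polynomials $Q$ is an argument of Scardino \cite[Section~II]{Sc26}.

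Two remarks on the scope are in order. As in \cite{GKNW19}, we consider one scalar field and only the solutions \eqref{i2}-\eqref{i3}; uniqueness is meant within this class. Also, part~(b) says that the constant $4$ cannot be increased, not that {\rm (M)} fails for every potential with $\kappa(U)>4$.

\section{Well-posedness and the flat flow}\label{s2}

From now on we assume \eqref{i1} and $\kappa(U)<9/2$. We fix $\nu\in(2,9/4)$ such that $U''\le2\nu U$, and $c\in(3/2,2)$ such that $c(3-c)=\nu$. Positive constants which do not depend on $\phi_0$ are denoted by $C$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. In terms of $H=\dot a/a$, $P=-\dot\phi$, and $\tau=a^{-2}$, the equations read
\begin{equation}
\dot P=\frac{U'}2-3HP\ ,\qquad \dot H=-3P^2-\tau\ ,\qquad H^2=P^2+U+\tau\ .\label{b1}
\end{equation}
For $\tau\equiv0$ and $H>0$ this is a planar system for $(\phi,P)$. It has a saddle at $(\phi_*,0)$ with unstable eigenvalue $\lambda W_*$, where
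$$
W_*:=\sqrt{U(\phi_*)}\ ,\qquad \lambda(\lambda+3)=-\frac{U''(\phi_*)}{2U(\phi_*)}\ ,\qquad\lambda>0\ .
$$
The unstable branch which enters $\{\phi<\phi_*\}$ is called the \emph{flat flow}.

\begin{lemma}\label{lemb1}
The problem \eqref{i2}-\eqref{i3} has a unique solution, which is global and smooth in $(u,\phi_0)\in[0,\infty)\times(0,\phi_*)$. Along this solution, and along the flat flow, $\phi$ decreases to $0$ and
\begin{equation}
0<2cHP<U'(\phi)\ .\label{b2}
\end{equation}
\end{lemma}

\begin{proof}
Near $u=0$ the problem is equivalent to $\ddot a=a(U-2P^2)$ and $2a^3P=\int_0^ua^3U'(\phi)$, together with \eqref{i3}. The usual fixed point argument for radial equations gives a unique local solution. It is smooth in $(u,\phi_0)$, with $a=u+O(u^3)$ and $P=U'(\phi_0)u/8+O(u^3)$.

As long as $\phi>0$ we have $P>0$, since $\dot P>0$ at a zero of $P$. By \eqref{b1}, the function $Y=U'/2-cHP$ satisfies
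$$
\dot Y+cHY=P\Big(\nu H^2-\frac{U''}2+3cP^2+c\tau\Big)>0\ .
$$
It is initially positive, because $U'/(2HP)$ starts from $4$, or from $3+\lambda$ for the flat flow. Hence $Y$ stays positive. This gives \eqref{b2} and prevents $\phi$ from reaching $0$, where $U'$ vanishes. In particular $P$ is bounded and the solution is global. If $\phi$ had a positive limit, the first equation in \eqref{b1} would give $\liminf P>0$, which is impossible.
\end{proof}

Along the flat flow we may thus write $P=\beta(\phi)$ and $H=W(\phi)$. With $\gamma:=\beta'$, \eqref{b1} and \eqref{b2} give
\begin{equation}
W^2=U+\beta^2\ ,\quad W'=3\beta\ ,\quad U'=2\beta(3W-\gamma)\ ,\quad \gamma<(3-c)W\ ,\label{b3}
\end{equation}
and $1<W<W_*$. We define a coordinate $s\in\mathbb{R}$ on $(0,\phi_*)$, up to an additive constant, by $d\phi/ds=-\beta/W$. We regard $\beta$, $W$, and $\gamma$ as functions of $s$ as well, and put
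\begin{equation}
\begin{split}
& B(s):=\int_{-\infty}^s\frac{e^{t-s}}{W(t)}\,dt\ ,\qquad \delta:=1-WB\ ,\qquad m:=e^s\delta\ ,\\
& M(s):=\int_{-\infty}^se^t\beta(t)^2\,dt\ ,\qquad \omega:=e^{-2s}\Big(1+\frac{\delta}{\beta^2}\Big)\ .
\end{split}\label{b4}
\end{equation}
Since $\partial_sW=-3\beta^2/W$, we have $1/W_*<B<1/W$, $0<\delta<1$, and
\begin{equation}
\partial_sB=\frac\delta W\ ,\qquad \partial_sm=\frac{3e^s\beta^2B}{W}\ ,\qquad \frac{3M}{W_*^2}\le m\le3M\ .\label{b5}
\end{equation}

\begin{lemma}\label{lemb2}
For $s\le0$ there holds $W_*-W\asymp\delta\asymp\beta^2\asymp e^{2\lambda s}$. For $s\ge0$ there holds $\beta\asymp e^{-\Delta s}$ and
$$
\beta^2\le C\delta\le C(1+s)e^{-\min\{1,2\Delta\}s}\ ,\qquad \omega\le C(1+s)e^{-\min\{2,3-2\Delta\}s}\ .
$$
Moreover $m\omega\in L^1(0,\infty)$, and $e^{\Delta s}\phi$ has a positive limit as $s\to\infty$.
\end{lemma}

\begin{proof}
The estimate $\beta\asymp e^{\lambda s}$ for $s\le0$ comes from the saddle. Differentiating \eqref{b3} gives
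$$
W\partial_s\gamma=\gamma^2-3W\gamma+\frac{U''}2-9\beta^2\ ,
$$
so that $\gamma$ is bounded from below. As $s\to\infty$ the right-hand side approaches $(\gamma-\Delta)(\gamma-3+\Delta)$, while $\limsup\gamma\le3-c<3-\Delta$. Hence $\gamma\to\Delta$. Then $\phi$ decays exponentially, and so do $W-1$ and $\gamma-\Delta$. Since $\partial_s\beta=-\gamma\beta/W$, both $e^{\Delta s}\beta$ and $e^{\Delta s}\phi$ have positive limits. The remaining assertions follow from \eqref{b4} and \eqref{b5}.
\end{proof}

\section{The scalar field as independent variable}\label{s3}

Let $\phi_0\in(0,\phi_*)$ and let $s_0$ be the corresponding value of $s$. By Lemma~\ref{lemb1}, each of $u$, $\phi$, and $s$ may be used to parametrize the solution. The functions of Section~\ref{s2} are always evaluated at the current value of the field.

\subsection{Comparison with the flat flow}\label{s3.1}

By \eqref{b1}, the function $\psi(\phi):=P^2$ solves
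\begin{equation}
\psi'=6\sqrt{\psi(\psi+U+\tau)}-U'\ \text{ in }(0,\phi_0)\ ,\qquad\psi(\phi_0)=0\ ,\label{c1}
\end{equation}
and $\beta^2$ solves the same equation with $\tau=0$. At the largest point where $\psi=\beta^2$, if there were one, we would have $\psi'\le(\beta^2)'$, whereas \eqref{c1} gives the opposite strict inequality. Therefore $0<P<\beta$ for $u>0$. We introduce
$$
x:=\frac P\beta\in(0,1)\ ,\quad\xi:=1-x\ ,\quad h:=H-W\ ,\quad\varrho:=ae^{-s}\ ,\quad R:=\frac{a^2(\beta^2-P^2)}{\delta}>0\ .
$$
Then $\dot s=xW$, and \eqref{b1} and \eqref{b3} give
\begin{align}
&1-x^2=\frac{\tau\delta R}{\beta^2}\ ,\qquad H^2-W^2=\tau(1-\delta R)\ ,\qquad\tau=\varrho^{-2}e^{-2s}\ ,\label{c2}\\
&\dot x=3W-3Hx-\gamma(1-x^2)\ ,\qquad\frac{d}{du}(\beta^2-P^2)=6P(HP-W\beta)\ .\label{c3}
\end{align}
Combining these identities with \eqref{b5}, we obtain
\begin{equation}
\partial_s\ln\varrho=\frac{h+W\xi}{xW}\ ,\qquad\partial_sR=k(1-R)+G\ ,\label{c4}
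\end{equation}
where $k:=3\beta^2/(W^2\delta)$ is positive and bounded, and
$$
G:=\Big(\frac{2(h+W\xi)}{xW}-\frac{3\xi}{1+x}\Big)R-k\,\frac{h+2W\xi}{H+W}\,(1-\delta R)\ .
$$

\begin{lemma}\label{lemc1}
The limit $r:=\lim_{u\to\infty}\varrho$ exists and $r\asymp e^{-s_0}$. There holds $R\le C$ for $u>0$ and, with $\sigma:=2c-3\in(0,1)$,
\begin{equation}
x\asymp1\ ,\qquad\varrho\asymp r\ ,\qquad|h|+\xi+|G|\le C\min\big\{e^{-\sigma u},\,r^{-2}\omega\big\}\ ,\qquad u\ge1\ .\label{c5}
\end{equation}
\end{lemma}

\begin{proof}
Since $1\le P^2+U\le W^2\le W_*^2$, we have $\sinh u\le a\le\sinh(W_*u)/W_*$ and $h\le\tau/2$. By \eqref{b3} and \eqref{c3},
$$
\dot x\ge c-3Hx\ ,\qquad\dot\xi=3hx-\big(3W-\gamma(1+x)\big)\xi\le\frac32\,\tau-\sigma\xi\ .
$$
As $H\le C$ for $u\ge1/2$, it follows that $x\asymp1$ and $\xi\le Ce^{-\sigma u}$ for $u\ge1$. The same bound holds for $|h|\le\tau+2\beta^2\xi$. Now $d(\ln\varrho)/du=h+W\xi$ is integrable on $(1,\infty)$, uniformly in $\phi_0$, and $0<s-s_0\le W_*$ for $u\in(0,1]$. This proves the claims on $\varrho$ and $r$.

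For $u\le1$, Lemma~\ref{lemb2} gives $R\le a^2\beta^2/\delta\le C$. For $u\ge1$ we have $|G|\le C(1+R)(|h|+\xi)$, so that $R\le C$ by \eqref{c4} and Gronwall's lemma. The bound by $r^{-2}\omega$ then follows from \eqref{c2}.
\end{proof}

By Lemma~\ref{lemb2}, $a^\Delta\phi$ converges to a fixed multiple of $r^\Delta$. Thus $r$ is the radius defined in the Introduction.

\subsection{Behavior as $s\to\infty$}\label{s3.2}

The counterterms of holographic renormalization are built from $W$ and $B$ \cite{GKNW19}. We set
$$
\hat F:=a^3W+\frac32\,aB-a^2\dot a-\int_0^ua\ ,\qquad\hat E:=aB-\int_0^ua\ ,
$$
and $\hat Z:=\hat E-\hat F=a^3h-aB/2$. It follows from \eqref{b5}, \eqref{c2}, and \eqref{c4} that
\begin{align}
&\frac{d\hat E}{du}=a(hB-\xi\delta)\ ,\qquad\hat Z=\frac{\varrho\,m(1-R)}{H+W}-\frac{ah(1-\delta)}{2W(H+W)}\ ,\label{c6}\\
&\partial_s\big[m(1-R)\big]=-\frac{3\beta^2}{W^2}\,m(1-R)-mG\ .\label{c7}
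\end{align}
In the next lemma, derivatives with respect to $\phi_0$ are taken at fixed $s$.

\begin{lemma}\label{lemc2}
As $s\to\infty$, the functions $\varrho$, $\hat E$, $\hat F$, and $\hat Z$ of $\phi_0$ converge in $C^\infty_{\rm loc}((0,\phi_*))$. Denote their limits by $r$, $E$, $F$, and $Z$. For fixed $\phi_0$,
\begin{equation}
\partial_{\phi_0}(\ln r-\ln\varrho)=O\Big(\int_s^\infty\omega\Big)\ ,\qquad\partial_{\phi_0}F=-3Z\,\partial_{\phi_0}\ln r\ .\label{c8}
\end{equation}
Furthermore $Z=O(r)$ as $\phi_0\to\phi_*$.
\end{lemma}

\begin{proof}
Fix $\phi_0$. By Lemma~\ref{lemc1} there is $A$ such that $|\ln\varrho|+|R-1|<A-2$ for $u\ge1$. For large $s$, \eqref{c2} defines $x$ and $H$ as holomorphic functions of $(\ln\varrho,R)$ on
$$
\mathcal{O}:=\big\{|\ln\varrho|<A,\ |R-1|<A\big\}\subset\mathbb{C}^2\ ,
$$
with $\xi=O(\omega)$ and $h=O(e^{-2s})$ uniformly on $\mathcal{O}$. Hence $\partial_s\ln\varrho$ and $G$ are $O(\omega)$ there. Recall that $k\ge0$ and that $\omega$ is integrable at infinity. If $s_1$ is large, all complex data at $s_1$ within distance $1$ of the given ones thus generate solutions to \eqref{c4} which remain in $\mathcal{O}$. These solutions depend holomorphically on the data.

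Along them, $\ln\varrho$ converges uniformly, with error $O(\int_s^\infty\omega)$. Since $\beta^2$ and $m\omega$ are integrable, \eqref{c6} and \eqref{c7} show that $\hat E-\hat E(s_1)$ and $\hat Z$ converge uniformly too. The data at $s_1$ and $\hat E(s_1)$ are smooth in $\phi_0$. Cauchy's inequalities therefore give the convergence in $C^\infty_{\rm loc}$ and the first formula in \eqref{c8}.

Next, $a^2\dot a+\int_0^ua=\int_0^uL$ with $L=\frac32(a\dot a^2-a^3\dot\phi^2+a+a^3U)$. The solution satisfies the Euler-Lagrange equations of $L$ and has zero energy. The derivative of $\int_0^uL$ at a fixed final value of $\phi$ is thus $3a\dot a\,\partial_{\phi_0}a$. This gives $\partial_{\phi_0}\hat F=-3\hat Z\,\partial_{\phi_0}\ln\varrho$, and we let $s\to\infty$.

Finally, if $s_0\le-W_*$, then $u\ge1$ for $s\ge0$. By \eqref{c5} and \eqref{c7}, $m(1-R)$ is bounded for $s\ge0$, uniformly in such $s_0$. Hence $Z=O(r)$ by \eqref{c6}.
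\end{proof}

\subsection{Monotonicity with respect to $\phi_0$}\label{s3.3}

\begin{lemma}\label{lemc3}
There holds $\partial_{\phi_0}\varrho>0$ at fixed $s>s_0$, and $\partial_{\phi_0}r>0$.
\end{lemma}

\begin{proof}
We use $\ell=\ln a$ as a variable and put
$$
q=\tanh\alpha:=\frac PH\ ,\qquad\theta:=\frac{\tau}{U+\tau}\in(0,1)\ ,\qquad g:=\frac{U'}{2(U+\tau)}\ .
$$
Since $U+\tau=H^2(1-q^2)$, \eqref{b2} gives $g\ge3q/2$, and \eqref{b1} becomes
$$
\partial_\ell\phi=-q\ ,\qquad\partial_\ell\alpha=g-(3-\theta)q\ .
$$
Let $\chi=\partial_{\phi_0}\phi$ and $w=\partial_{\phi_0}\alpha/\chi$, the derivatives being taken at fixed $\ell$. Then $\chi\to1$ and $w\to0$ as $\ell\to-\infty$. As long as $\chi>0$, we have $\partial_\ell\chi=-(1-q^2)w\chi$ and
$$
\partial_\ell w=(1-q^2)\big(w^2-(3-\theta)w\big)+\frac{U''}{2(U+\tau)}-2g^2-2\theta gq\ .
$$
At $w=3/2$ the right-hand side does not exceed
$$
-\frac94+\frac32\,\theta+\frac94\,q^2+\nu(1-\theta)-\frac92\,q^2<0\ .
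$$
Hence $w<3/2$. Consequently $\chi$ never vanishes, and $e^{3\ell/2}\chi$ is non-decreasing.

At fixed $s$ we have $\partial_{\phi_0}\ln\varrho=\chi/q\ge\chi/\beta>0$. For large $s$, this is bounded from below by a positive multiple of $e^{-(3/2-\Delta)s}$. On the other hand, $\int_s^\infty\omega=o(e^{-(3/2-\Delta)s})$ by Lemma~\ref{lemb2}. We conclude from \eqref{c8} that $\partial_{\phi_0}r>0$.
\end{proof}

\subsection{Convexity with respect to $\phi_0$}\label{s3.4}

Fix a value $\phi$ of the field. By Lemma~\ref{lemc3}, the solutions with $\phi_0\in(\phi,\phi_*)$ may be labelled by the value of $\tau$ at $\phi$. As $\tau=H^2-P^2-U$, the points $(H,P)$ form a regular curve $\Gamma_\phi$.

\begin{proposition}\label{propc4}
If $\kappa(U)\le4$, then $\partial_\tau^2H\ge-1/4$ along $\Gamma_\phi$.
\end{proposition}

\begin{proof}
By \eqref{b1}, the points of $\Gamma_\phi$ move according to
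$$
\frac{dH}{d\phi}=\mathsf{A}:=2P+\frac{H^2-U}{P}\ ,\qquad\frac{dP}{d\phi}=\mathsf{B}:=3H-\frac{U'}{2P}\ .
$$
Wherever $\Gamma_\phi$ is locally a graph $P=\Pi(\phi,H)$, we thus have
\begin{equation}
\partial_\phi\Pi+\mathsf{A}\,\partial_H\Pi=\mathsf{B}\ .\label{c9}
\end{equation}
We follow one solution and set $\Lambda:=-\partial_H\Pi$ and $\varkappa:=\partial_H^2\Pi$ along it.

\medskip
\noindent\textbf{Step~1.} Put $t=1/H=a/\dot a$. The map $(u,\phi_0)\mapsto(t,\phi)$ is a local diffeomorphism at $u=0$. Hence $P=tA(\phi,t)$ near $u=0$, with $A$ smooth and $A(\phi,0)=U'(\phi)/8>0$. It follows that $\Gamma_\phi$ is a graph there, and
\begin{equation}
\Lambda=At^2\big(1+O(t)\big)\ ,\qquad\varkappa=2At^3\big(1+O(t)\big)\ ,\qquad t=u+O(u^3)\ .\label{c10}
\end{equation}
Let $(0,u_1)$ be the maximal interval on which $\Gamma_\phi$ is locally a graph with $\Lambda\in(0,\infty)$.

\medskip
\noindent\textbf{Step~2.} On $(0,u_1)$ the tangent line to $\Gamma_\phi$ meets the axis $\{P=0\}$ at $N:=H+P/\Lambda$. We define
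$$
S:=\frac{U'}2-\Lambda(N^2-U)\ .
$$
On this line, with $\Lambda$, $N$, and $S$ frozen, we have $P=\Lambda(N-H)$ and
\begin{equation}
\mathsf{B}+\Lambda\mathsf{A}=2H-N+2\Lambda P-\frac SP\ .\label{c11}
\end{equation}
Differentiate \eqref{c9} once and twice with respect to $H$. Up to a multiple of $\varkappa$ in the second case, $-d\Lambda/d\phi$ and $d\varkappa/d\phi$ are the first and second derivatives of \eqref{c11} along the line. Since $d/du=-P\,d/d\phi$, we obtain
\begin{equation}
\dot\Lambda=2P(1-\Lambda^2)-\frac{\Lambda S}{P}\ ,\qquad\dot\varkappa=b_1\varkappa+\frac{2\Lambda^2S}{P^2}\ ,\label{c12}
\end{equation}
with $b_1$ continuous on $(0,u_1)$. Differentiating $\Lambda N=P+\Lambda H$ and using \eqref{c11} and \eqref{c12} gives $\Lambda\dot N=2S-PN$. Therefore
$$
\dot S=-\frac{PU''}2-(N^2-U)\dot\Lambda-2N(2S-PN)-\Lambda PU'\ .
$$
We insert \eqref{c12} and $U'=2S+2\Lambda(N^2-U)$, and find
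\begin{equation}
\dot S+b_2S=\frac P2\,\big(4U-U''\big)\ ,\qquad b_2:=4N+2\Lambda P-\frac{\Lambda(N^2-U)}{P}\ .\label{c13}
\end{equation}

\medskip
\noindent\textbf{Step~3.} By \eqref{c10}, $S$ is bounded and $b_2=4/u+O(1)$ as $u\to0$. The integrating factor in \eqref{c13} thus vanishes like $u^4$, and $\kappa(U)\le4$ implies $S\ge0$ in $(0,u_1)$. It then follows from \eqref{c10} and \eqref{c12} that $\Lambda<1$ and $\varkappa>0$ in $(0,u_1)$. Moreover $S\le U'/2$, so that $\dot\Lambda\ge-\Lambda U'/(2P)$. Hence $\Lambda$ cannot approach $0$ or $\infty$ at a finite value of $u$. As $\Gamma_\phi$ is regular, $u_1=\infty$.

Along $\Gamma_\phi$ we now have $\tau=H^2-\Pi^2-U$, whence
$$
\partial_H\tau=2(H+P\Lambda)\ge2\ ,\qquad\partial_H^2\tau=2(1-\Lambda^2-P\varkappa)\le2\ .
$$
The claim follows from $\partial_\tau^2H=-\partial_H^2\tau/(\partial_H\tau)^3$.
\end{proof}

\subsection{Refined asymptotics as $r\to0$ and $r\to\infty$}\label{s3.5}

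\begin{lemma}\label{lemc5}
There holds $E\to1$ as $r\to0$ and $E\to\FIR$ as $r\to\infty$. If $\lambda>1/2$, then $r(E-\FIR)$ converges as $r\to\infty$ to
\begin{equation}
K:=\int_{\mathbb{R}}\frac{e^{-s}\delta}{W}\Big(2B^2-\frac{\delta}{2\beta^2}\Big)\,ds\ .\label{c14}
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar W\in\{1,W_*\}$ and $\bar H=(\bar W^2+\tau)^{1/2}$. Using $a$ as the variable of integration, we see that
$$
\int_0^\infty aH\Big(\frac1{\bar W}-\frac1{\bar H}\Big)\,du=\frac1{\bar W^2}\ .
$$
Hence, by \eqref{c2} and \eqref{c6},
\begin{equation}
E-\frac1{\bar W^2}=\int_0^\infty(J-a\xi\delta)\,du\ ,\quad J:=\frac1a\Big[\frac{(1-\delta R)B}{H+W}-\frac{H}{\bar W\bar H(\bar H+\bar W)}\Big]\ .\label{c15}
\end{equation}
Put $\varepsilon:=|W-\bar W|+\delta$. Since $R\le C$ and $\beta^2\le C\delta$, the quantities $\delta R$, $H-\bar H$, and $B-1/\bar W$ are $O(\varepsilon)$. Consequently $|J|\le C\varepsilon/\sqrt{1+a^2}$. Also, $a\xi\delta\le C\varepsilon$ for $u\le1$, while \eqref{c2} and \eqref{c5} give
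\begin{equation}
a\xi\delta=\frac{\delta^2R}{a(1+x)\beta^2}\le C\min\Big\{\frac{\delta^2}{a\beta^2},\ rme^{-\sigma u}\Big\}\ ,\qquad u\ge1\ .\label{c16}
\end{equation}

\medskip
\noindent\textbf{Step~1.} Let $r\to0$, that is, $s_0\to\infty$, and take $\bar W=1$. Then $\varepsilon\to0$ uniformly on $[s_0,\infty)$. By Lemma~\ref{lemb2}, so does $\delta/\beta$ if $\Delta<1$, while $m$ is bounded if $\Delta\ge1$. In both cases \eqref{c15} and \eqref{c16} yield $E\to1$.

\medskip
\noindent\textbf{Step~2.} Let $r\to\infty$ and take $\bar W=W_*$. The part $u\le1$ of \eqref{c15} is $O(e^{2\lambda s_0})=O(r^{-2\lambda})$. For $u\ge1$ we use $du=ds/(xW)$ and $a\asymp re^s$. The integrand with respect to $s$ is then bounded by
$$
\frac Cr\,e^{-s}\Big(\varepsilon+\frac{\delta^2}{\beta^2}\Big)\ .
$$
By Lemma~\ref{lemb2}, $e^{-s}(\varepsilon+\delta^2/\beta^2)$ is integrable on $(0,\infty)$ and is $O(e^{(2\lambda-1)s})$ for $s\le0$. Integrating over $(s_0,\infty)$, we deduce that $E\to W_*^{-2}=\FIR$.

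\medskip
\noindent\textbf{Step~3.} Assume $\lambda>1/2$, so that this majorant is integrable on $\mathbb{R}$. Fix $s$ and let $s_0\to-\infty$. Then $u\ge(s-s_0)/W_*\to\infty$, and \eqref{c5} gives $x\to1$, $H\to W$, and $\varrho/r\to1$. Moreover $k$ has a positive lower bound on $(-\infty,s]$, so that $R\to1$ by \eqref{c4} and \eqref{c5}. By dominated convergence,
$$
r(E-\FIR)\longrightarrow\frac12\int_{\mathbb{R}}e^{-s}\Big(\frac{B^2}{W}-\frac1{W_*^3}-\frac{\delta^2}{W\beta^2}\Big)\,ds\ .
$$
We write $1/W=B+\partial_sB$ in the first term and integrate $e^{-s}(B^3-W_*^{-3})$ by parts. This gives \eqref{c14}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s4}

By Lemmas~\ref{lemc1}--\ref{lemc3}, $\phi_0\mapsto r$ is an increasing smooth diffeomorphism onto $(0,\infty)$. Thus $E$, $F$, and $Z=E-F$ are smooth functions of $r$, and \eqref{c8} reads
\begin{equation}
DF=-3Z\ ,\qquad\text{that is,}\qquad E=(1-D/3)F=\cF_3\ .\label{d1}
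\end{equation}
The function $E$ is bounded by Lemma~\ref{lemc5}, and $F=E-Z=O(r)$ as $r\to\infty$. Integrating \eqref{d1} gives
\begin{equation}
F(r)=3\int_1^\infty E(rt)\,t^{-4}\,dt\ .\label{d2}
\end{equation}
So $F$ is bounded, and it is indeed the determination chosen in the Introduction. It has the same limits as $E$ at $0$ and $\infty$.

\medskip
\noindent\textbf{Proof of (a).} Fix $s$ and regard $\hat Z$ as a function of $\varrho$. We have
$$
\tau^{3/2}\hat Z=H-W-\frac{\tau B}2\ ,\qquad\tau\partial_\tau=-\frac12\,\varrho\partial_\varrho\ .
$$
Differentiating twice with respect to $\tau$ and using Proposition~\ref{propc4}, we get
$$
(3-\varrho\partial_\varrho)(1-\varrho\partial_\varrho)\hat Z=4\tau^{1/2}\,\partial_\tau^2H\ge-\frac1a\ .
$$
We let $s\to\infty$ with the help of Lemmas~\ref{lemc2} and~\ref{lemc3}. By \eqref{d1},
$$
-D\cF_1=(3-D)(1-D)Z\ge0\ .
$$
Thus $\cF_1$ is non-increasing. The functions $\cF_3=E$ and $\cF_2=3E-2F$ are bounded, and $(1-D)\cF_3=(1-D/3)\cF_2=\cF_1$. Therefore
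$$
\cF_3(r)=\int_1^\infty\cF_1(rt)\,t^{-2}\,dt\ ,\qquad\cF_2(r)=3\int_1^\infty\cF_1(rt)\,t^{-4}\,dt\ .
$$
Together with \eqref{d2}, these formulas show that the four functions are non-increasing. By monotone convergence they have the same limits at $0$ and $\infty$, which are given by Lemma~\ref{lemc5}. This proves Theorem~\ref{thm1}~(a).

\medskip
\noindent\textbf{Proof of (b).} Let $\nu=\kappa/2$ and $\nu_0=\Delta(3-\Delta)\le\nu$.

\medskip
\noindent\textbf{Step~1: The potentials.} For $n\ge1$ we set $\phi_*=1/n$ and
\begin{align*}
&p_n(y):=\int_0^y\big[\nu-(\nu-\nu_0)(1-t^2)^n\big]\,dt\ ,\qquad f_n(y):=p_n(y)-p_n(1)\,y^{2n+1}\ ,\\
&U_n(\phi):=1+\frac2{n^2}\int_0^{n\phi}f_n(y)\,dy\ .
\end{align*}
On $[0,1]$ we have $\nu_0\le p_n'\le\nu$, and $p_n(y)\to\nu y$ uniformly. If $2n+1>\nu/\nu_0$, then $p_n(y)/y^{2n+1}$ is decreasing, so that $f_n>0$ in $(0,1)$. Moreover $f_n'\le\nu$, $f_n'(0)=\nu_0$, and $f_n'(1)\to-\infty$. For large $n$, the even polynomial $U_n$ thus satisfies \eqref{i1}, $\kappa(U_n)\le\kappa$, and $\lambda>1/2$. The corresponding function $W=W_n$ converges uniformly to $1$.

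By \eqref{b5}, \eqref{c14}, and the inequalities $B\le1\le W\le W_*$,
\begin{equation}
K\le3I_1-\frac{9}{2W_*^5}\,I_2\ ,\qquad I_1:=\int_{\mathbb{R}}e^{-s}\beta^2\,ds\ ,\quad I_2:=\int_{\mathbb{R}}\frac{e^{-3s}M^2}{\beta^2}\,ds\ .\label{d3}
\end{equation}
We shall show that the right-hand side of this inequality is negative for large $n$.

\medskip
\noindent\textbf{Step~2: The limit $n\to\infty$.} Write $y=n\phi$ and $\beta=v_n(y)/n$. By \eqref{b3},
\begin{equation}
(v_n^2)'=6W_nv_n-2f_n\ \text{ in }(0,1)\ ,\qquad v_n(1)=0\ .\label{d4}
\end{equation}
Let $\mu\in(1,3/2)$ solve $\mu(3-\mu)=\nu$. The limiting problem $(v^2)'=6v-2\nu y$, $v(1)=0$, has the solution given parametrically by
$$
v=-\frac{dy}{ds}=\frac{\nu}{3-2\mu}\Big(e^{-\mu s}-e^{-(3-\mu)s}\Big)\ ,\qquad y(0)=1\ ,\qquad s\ge0\ .
$$
Indeed $y(s)$ solves $y''+3y'+\nu y=0$ and decreases from $1$ to $0$. Since the square root is increasing, integration from $y=1$ gives
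$$
\sup_{[0,1]}|v_n^2-v^2|\le\int_0^1\big(2|f_n-\nu y|+6(W_n-1)v\big)\,dy\longrightarrow0\ .
$$
We normalize the coordinate $s=s_n(y)$ by $s_n(1/2)=s(1/2)$. As $s_n'=-W_n/v_n$, we get $s_n\to s$ locally uniformly in $(0,1)$.

We also need a bound near $y=1$. There is $y_1<1$ such that, for $y\in[y_1,1]$ and large $n$,
$$
W_n\le\frac32\ ,\qquad f_n(y)\ge\Big(p_n(1)\sum_{j=0}^{2n}y^j-\nu\Big)(1-y)\ge23\,(1-y)\ .
$$
Comparing $v_n^2$ with $9(1-y)^2$ in \eqref{d4}, backwards from $y=1$, we find $v_n\ge3(1-y)$ on $[y_1,1]$. Hence $e^{-s_n}\le C(1-y)^{-1/2}$ on $(0,1)$, with $C$ independent of $n$. Now
\begin{align*}
&n^2I_1=\int_0^1W_nv_ne^{-s_n}\,dy\ ,\qquad n^2M=\int_y^1W_nv_ne^{s_n}\,dy'\ ,\\
&n^2I_2=\int_0^1\frac{(n^2M)^2\,W_n\,e^{-3s_n}}{v_n^3}\,dy\ .
\end{align*}
We apply dominated convergence to the first two integrals and Fatou's lemma to the third. Setting $X=e^{-s}$, $v=X\eta(X)$, and $\bar M(X)=\int_X^1\eta^2$, we arrive at
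\begin{equation}
\lim_{n\to\infty}n^2I_1=\int_0^1X^2\eta^2\,dX\ ,\qquad\liminf_{n\to\infty}n^2I_2\ge\int_0^1\frac{\bar M^2}{\eta^2}\,dX\ .\label{d5}
\end{equation}

\medskip
\noindent\textbf{Step~3: The sign of $K$.} The function $\eta$ is a positive multiple of $X^{\mu-1}-X^{2-\mu}$, so that $\eta(1)=0$ and $X^2\eta''=(2-\nu)\eta$. Since $\nu>2$, it is strictly concave. We use the one-crossing argument behind Favard's inequality. Fix $X\in(0,1)$, extend $\eta$ by zero beyond $1$, and put
$$
l(t):=\eta(X)\Big(1-\frac{t-X}{T}\Big)_+\ ,\qquad T:=\frac{3\bar M(X)}{\eta(X)^2}\ ,\qquad t\ge X\ .
$$
Then $\int_X^\infty l^2=\int_X^\infty\eta^2$, and $T>1-X$ because $\eta$ lies above its chord. On $[X,1]$ the difference $\eta-l$ is strictly concave, vanishes at $X$, and is negative at $1$. It therefore changes sign exactly once on $(X,\infty)$, from positive to negative. Consequently,
$$
\int_X^1(t-X)\,\eta(t)^2\,dt<\int_X^\infty(t-X)\,l(t)^2\,dt=\frac34\,\frac{\bar M(X)^2}{\eta(X)^2}\ .
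$$
Integrating with respect to $X$ gives $\int_0^1X^2\eta^2<\frac32\int_0^1\bar M^2/\eta^2$. By \eqref{d3} and \eqref{d5}, $K<0$ for large $n$. For such an $n$, Lemma~\ref{lemc5} and \eqref{d2} yield
$$
\lim_{r\to\infty}r\,\big(F(r)-\FIR\big)=\frac34\,K<0\ .
$$

\medskip
\noindent\textbf{Step~4: Arbitrary polynomials.} Following \cite[Section~II]{Sc26}, we consider
$$
\Phi(z):=\int_0^\infty r^{z-1}\big(F(r)-\FIR\big)\,dr\ ,\qquad z\in(0,1)\ .
$$
This function is continuous. It tends to $+\infty$ as $z\to0$, since $F(0^+)=1>\FIR$, and to $-\infty$ as $z\to1$, since $K<0$. It thus vanishes at some $z_0\in(0,1)$. Let $\zeta\in C_c^\infty(\mathbb{R})$ be non-negative and equal to $1$ near $0$, and set $\zeta_j(r)=\zeta(j^{-1}\ln r)$. If $Q(0)=1$, integration by parts and dominated convergence give
\begin{align*}
\int_0^\infty\big(Q(D)F-\FIR\big)\,r^{z_0}\zeta_j\,\frac{dr}r&=\int_0^\infty(F-\FIR)\,Q(-D)\big(r^{z_0}\zeta_j\big)\,\frac{dr}r\\
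&\longrightarrow Q(-z_0)\,\Phi(z_0)=0\qquad\text{as }j\to\infty\ .
\end{align*}
If $Q(D)F$ satisfied {\rm (M)}, then $Q(D)F-\FIR$ would be non-negative and not identically zero, which contradicts Fatou's lemma. This proves Theorem~\ref{thm1}~(b). \qed

\begin{thebibliography}{99}

\bibitem{AT24}
{\sc N.~Abate and G.~Torroba}, {\em Irreversibility of quantum field theory in de Sitter: the C, F and A theorems}, arXiv:2411.08961, 2024.

\bibitem{CH12}
{\sc H.~Casini and M.~Huerta}, {\em On the RG running of the entanglement entropy of a circle}, Phys. Rev. D, 85 (2012), 125016.

\bibitem{dBVV00}
{\sc J.~de~Boer, E.~Verlinde, and H.~Verlinde}, {\em On the holographic renormalization group}, J. High Energy Phys., 08 (2000), 003.

\bibitem{GKNW18}
{\sc J.~K. Ghosh, E.~Kiritsis, F.~Nitti, and L.~T. Witkowski}, {\em Holographic RG flows on curved manifolds and quantum phase transitions}, J. High Energy Phys., 05 (2018), 034; arXiv:1711.08462.

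\bibitem{GKNW19}
{\sc J.~K. Ghosh, E.~Kiritsis, F.~Nitti, and L.~T. Witkowski}, {\em Holographic RG flows on curved manifolds and the $F$-theorem}, J. High Energy Phys., 02 (2019), 055; arXiv:1810.12318.

\bibitem{IaLa18}
{\sc R.~G. Iagar and Ph.~Lauren\c{c}ot}, {\em Classification of extinction profiles for a one-dimensional diffusive Hamilton-Jacobi equation with critical absorption}, Proc. Roy. Soc. Edinburgh Sect. A, 148 (2018), pp.~559--574.

\bibitem{JKPS11}
{\sc D.~L. Jafferis, I.~R. Klebanov, S.~S. Pufu, and B.~R. Safdi}, {\em Towards the $F$-theorem: $\mathcal{N}=2$ field theories on the three-sphere}, J. High Energy Phys., 06 (2011), 102.

\bibitem{JKKN22}
{\sc N.~Jokela, J.~Kastikainen, E.~Kiritsis, and F.~Nitti}, {\em Flavored ABJM theory on the sphere and holographic $F$-functions}, J. High Energy Phys., 03 (2022), 091; arXiv:2112.08715.

\bibitem{KPS11}
{\sc I.~R. Klebanov, S.~S. Pufu, and B.~R. Safdi}, {\em $F$-theorem without supersymmetry}, J. High Energy Phys., 10 (2011), 038.

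\bibitem{SS26}
{\sc G.~Santoni and F.~Scardino}, {\em The scheme independent 3-sphere free energy is not a monotone $F$-function}, arXiv:2603.09799, 2026.

\bibitem{Sc26}
{\sc F.~Scardino}, {\em Local subtractions and renormalization-group monotonicity: exact defect and sphere flows}, arXiv:2608.02447, 2026.

\bibitem{TW16}
{\sc M.~Taylor and W.~Woodhead}, {\em The holographic F theorem}, arXiv:1604.06809, 2016.

\bibitem{Wa83}
{\sc N.~P. Warner}, {\em Some new extrema of the scalar potential of gauged $N=8$ supergravity}, Phys. Lett. B, 128 (1983), pp.~169--173.

\end{thebibliography}

\end{document}
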